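\documentclass[preprintnumbers,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Two Higgs doublets and custodial triplets with 4th generation fermions -
a chiral family behind a Standard Model Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a class of renormalizable models in which a chiral 4th generation
leaves the 125 GeV scalar $h$ with the couplings of the Standard Model (SM) Higgs.
The new family takes its mass from a doublet $\Phi_h$, the ordinary fermions
take theirs from a doublet $\Phi_\ell$, and custodial triplets are added.
For every value of $v_h/v_\ell$ we give a potential, a sum of squares, for which
the standard single Higgs production rates, the decays to $f\bar f$, $WW^*$,
$ZZ^*$, $gg$ and $\gamma\gamma$, and all the amplitudes $gg\to nh$ are exactly
those of the SM at leading order. The $Z\gamma$ amplitude differs by less than 1\%.
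The share $v_h^2/v^2$ of electroweak symmetry breaking can take any value below $5/8$.
We show that this is optimal: for arbitrary Yukawa textures and scalars of isospin
at most $T$, the least upper bound on the share is $1-3/[4T(T+1)]$.
We also discuss the signals that no such model can remove.
Compatibility with direct searches for the new particles is not established here.
\end{abstract}

\maketitle

\section{Introduction}

The scalar found at the LHC behaves as the Standard Model (SM) Higgs should.
Two conclusions are commonly drawn from this. The first is that a single doublet
is responsible for nearly all of electroweak symmetry breaking (EWSB).
The second is that there are only three chiral families. A 4th family coupled to
the same doublet (the SM4) would raise the gluon fusion rate about ninefold,
and it is excluded \cite{SM4,reviews}. Both conclusions work against the old idea that
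EWSB is driven by the condensation of heavy chiral quarks \cite{DEWSB}.

A low energy description of that idea was given by Bar-Shalom, Nandi and Soni
\cite{BNS}. In their 4G2HDMs a doublet $\Phi_h$ with a large VEV $v_h$ couples to
the heavy fermions, and a doublet $\Phi_\ell$ couples to the rest. They showed that these
models were compatible with the precision electroweak and flavor data of the time.
Later fits found regions compatible with the Run 1 Higgs signals \cite{GBES,BS}.
These regions, however, contain no point with SM couplings. If $h$ is kept away from the
4th family, its coupling to $W$ and $Z$ is reduced by the factor $(1-v_h^2/v^2)^{1/2}$.

The most effective way of hiding a 4th family that we know of is due to
Das, Kundu and Saha \cite{DKS}. In the wrong-sign limit of the type II two Higgs doublet
model, the new fermion loops cancel in $gg\to h$ and $h\to\gamma\gamma,Z\gamma$.
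The $hb\bar b$ and $h\tau\tau$ couplings then have the wrong sign, and the $hVV$ coupling
reaches its SM value only when the $b'$ Yukawa coupling diverges (see also \cite{Kang}).
The cancellation also fails in $gg\to hh$. The cross section found in
\cite{Raju} is more than seven times the SM one, while the present limit is 2.5 times \cite{HH}.
Triplet scalars have been considered too \cite{BFR,HHK}. The closest work to ours is that
of Hoang, Hung and Kamat \cite{HHK}. They used the same scalar fields as we do, in a model
with mirror fermions, and found numerically sample points whose signal strengths
lay within the Run 1 errors.

In this paper we show that a chiral family can be hidden exactly, with finite couplings,
with the SM signs, and in $gg\to hh$ as well as in single Higgs production.
The doublet $\Phi_h$ may have the largest VEV, as the compositeness picture of \cite{BNS}
requires. We also determine how large this VEV can be in any scalar sector.
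Neither of the two conclusions above therefore follows from these Higgs rates alone.
Our results hold at leading order, and the relations among couplings that they require
are tuned rather than enforced by a symmetry. They do not show that the new quarks and
scalars have escaped direct detection.

In section II we construct the models and obtain their vacuum and spectrum in closed form.
In section III we derive the Higgs observables, prove the optimal bound on $v_h$,
and consider the oblique parameters and $b$-quark physics.
In section IV we discuss the signals that remain, and in section V we summarize.

\section{Two doublets and custodial triplets for the 4th generation fermions - the 4G2HDM-T}

We keep the Yukawa sector of the 4G2HDM-I of \cite{BNS}:
\begin{equation}
-{\cal L}_Y=\bar Q_L\left[\Phi_\ell F(I-{\cal I})+\Phi_h F{\cal I}\right]d_R
+\bar Q_L\left[\tilde\Phi_\ell G(I-{\cal I})+\tilde\Phi_h G{\cal I}\right]u_R+h.c.,
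\qquad {\cal I}={\rm diag}(0,0,0,1).
\label{LY}
\end{equation}
The leptons couple in the same way, with a Dirac $\nu'$ and conserved lepton number.
The texture follows from a $Z_2$ under which $\Phi_\ell$ and the ordinary right-handed
fermions are odd. We take the 4th column of each Yukawa matrix to be orthogonal to the
other three, which is the case $\epsilon_t=\epsilon_b=0$ of \cite{BNS}.
The ordinary masses are then proportional to the neutral component of $\Phi_\ell$, and the
new masses to that of $\Phi_h$. There are no tree-level flavor changing neutral currents.
Unless stated otherwise, the new fermions are heavier than $h$ and their CKM mixing with
the ordinary ones is neglected.

Multiplets of isospin above $1/2$ can enhance the $hVV$ coupling \cite{enhance}.
We use this to make up for the part of EWSB that is given to $\Phi_h$.
We add the real and complex triplets of Georgi and Machacek \cite{GM}, which form a
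$(3,3)$ of $SU(2)_L\times SU(2)_R$ and are even under the $Z_2$.
They were combined with two doublets in \cite{EFW,HHK}.
What is new here is the vacuum and the potential. We call the resulting model the 4G2HDM-T.

It is convenient to use $SO(4)$ notation. The doublets $\Phi_\ell,\Phi_h$ are real 4-vectors $a,b$,
and the triplets form a real symmetric traceless $4\times4$ matrix $X$, with
\begin{equation}
{\cal L}_{kin}=\tfrac12|D_\mu a|^2+\tfrac12|D_\mu b|^2+\tfrac12\tr(D_\mu X)^2 .
\end{equation}
Choose any angle $0<\theta<\pi/2$, write $s=\sin\theta$ and $c=\cos\theta$, and set
\begin{equation}
v_\ell=cv,\qquad v_h=\sqrt{\tfrac58}\,sv,\qquad v_\chi=\sqrt{\tfrac38}\,sv,
\qquad v=246~{\rm GeV}.
\label{vevs}
\end{equation}
Thus $\tan\beta\equiv v_h/v_\ell=\sqrt{5/8}\,\tan\theta$ is arbitrary.
We work with the rescaled fields
\begin{equation}
A=a/v_\ell,\qquad B=b/v_h,\qquad Y=\sqrt2\,X/v_\chi .
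\end{equation}
For a symmetric matrix $M$ we write $\{M\}=M-\frac14 I\tr M$ and $\|M\|^2=\frac43\tr M^2$.
The potential is built from
\begin{align}
\Omega&=\tfrac1{64}\left(18\{Y^2\}+30Y+25\{BB^T\}\right), &
\Xi&=A-\tfrac12YB-\tfrac58B,\nonumber\\
N_1&=A^2B^2-(A\cdot B)^2, &
N_2&=\tfrac34B^2\tr Y^2-|YB|^2 .
\end{align}
Clearly $N_1\ge0$. Also $N_2\geq0$, because each eigenvalue $y$ of a traceless symmetric $4\times4$
matrix obeys $y^2\le\frac34\tr Y^2$, with equality only when the other three are equal.
For $B\neq0$, $N_2$ therefore vanishes only if $Y\propto\{BB^T\}$. We take
\begin{align}
V={}&\frac{m_h^2v^2}{8}\left[s^2\,\|\Omega-\{BB^T\}\|^2
+c^2\left(A^2-1+\frac{39s^2}{64c^2}(B^2-1)\right)^2\right]\nonumber\\
&+\frac{s^2v^2}{2}\left[\mu_1^2\left(\|\Omega-\{AA^T\}\|^2+\tfrac53N_1\right)
+\mu_2^2\left(|\Xi|^2+\tfrac13N_1\right)+\mu_3^2N_2+\mu_4^2(B^2-1)^2\right],
\label{V}
\end{align}
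with $m_h=125$ GeV and
\begin{equation}
\mu_1\ge0,\qquad \mu_2\ge m_h,\qquad \mu_3>0,\qquad\mu_4>0 .
\label{range}
\end{equation}
This is an $SO(4)$ invariant polynomial of degree four, and each of its terms is non-negative.
It breaks the $Z_2$ only softly, through the terms $A\cdot B$ and $A\cdot YB$ in $|\Xi|^2$.

\bigskip
\noindent\underline{1. The vacuum and the neutral singlets}
\bigskip

Let $e$ be the unit vector along the neutral CP-even direction of a doublet, and let
$\Pi=\{ee^T\}$. Then $\|\Pi\|=1$ and $\{\Pi^2\}=\Pi/2$.
The configurations invariant under the custodial $SO(3)$ that fixes $e$ are
$A=pe$, $B=qe$, $Y=w\Pi$. On them $N_1=N_2=0$ and
\begin{equation}
\Omega=\left[z^2+\tfrac{25}{64}(q^2-1)\right]\Pi,\qquad \Xi=(p-zq)\,e,
\qquad z\equiv\frac{3w+5}{8}.
\label{neutral}
\end{equation}
The gauge boson masses are
\begin{equation}
m_W^2=c_W^2m_Z^2=\frac{g^2}{4}\left(v_\ell^2p^2+v_h^2q^2+v_\chi^2w^2\right).
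\label{mW}
\end{equation}

The potential vanishes at $p=q=w=1$. This point is therefore a global minimum, and it has
the correct $m_W$ and $\rho=1$. Conversely, $V=0$ requires $B^2=A^2=1$, $N_1=N_2=0$ and $\Xi=0$.
Up to $SO(4)$ rotations, the only other zero is thus $q=1$, $p=z=-1$.
One can remove this degeneracy by adding $\delta\,|A-B|^2$ to $V$ with an arbitrarily small $\delta>0$.
Our vacuum is then the unique global minimum, and the results below change by ${\cal O}(\delta)$.
We set $\delta=0$.

The canonically normalized singlet fluctuations are $(cv\,\delta p,\;v_h\,\delta q,\;sv\,\delta z)$.
We define orthonormal fields $h,H_1,H_2$ by
\begin{equation}
p=1+\epsilon-s^2d,\qquad z=1+\epsilon+c^2d,\qquad q=1+\eta,\qquad
\epsilon=\frac hv,\quad \eta=\frac{H_1}{v_h},\quad d=\frac{H_2}{scv}.
\label{hdef}
\end{equation}
Now apply the identity $s^2x^2+c^2y^2=(s^2x+c^2y)^2+s^2c^2(x-y)^2$ to the first line of Eq.~\ref{V}.
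Together with Eq.~\ref{neutral} and $c^2p^2+s^2z^2=(1+\epsilon)^2+s^2c^2d^2$, it gives
\begin{align}
V={}&\frac{m_h^2}{8v^2}\left[(v+h)^2+H_2^2-v^2\right]^2
+\frac{m_h^2v^2s^2c^2}{8}\left[z^2-p^2-\frac{39(q^2-1)}{64c^2}\right]^2\nonumber\\
&+\frac{s^2v^2}{2}\left\{\mu_1^2\left[z^2-p^2+\tfrac{25}{64}(q^2-1)\right]^2
+\mu_2^2(zq-p)^2+\mu_4^2(q^2-1)^2\right\}.
\label{Vneutral}
\end{align}
Every bracket except the first vanishes on the whole line $H_1=H_2=0$, on which
\begin{equation}
p=z=1+\epsilon,\qquad q=1,\qquad w=1+\tfrac83\epsilon .
\label{line}
\end{equation}
Custodial symmetry forbids terms that are linear in the non-singlet fields. Hence
\begin{equation}
V=\frac{m_h^2}{8v^2}\left[(v+h)^2-v^2\right]^2
+\mbox{terms at least quadratic in the other scalars}.
\label{trunc}
\end{equation}
The complete SM Higgs potential is contained in $V$, and no vertex joins a single new scalar
to any number of $h$ fields.

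The quadratic terms of Eq.~\ref{Vneutral} in $H_1$ and $H_2$ are
\begin{equation}
\frac{s^2v^2}{2}\left[m_h^2c^2\left(d-\frac{39\eta}{64c^2}\right)^2
+4\mu_1^2\left(d+\tfrac{25}{64}\eta\right)^2+\mu_2^2(d+\eta)^2+4\mu_4^2\eta^2\right].
\label{singlets}
\end{equation}
Subtract $\frac12m_h^2(H_1^2+H_2^2)=\frac12m_h^2s^2v^2(\frac58\eta^2+c^2d^2)$.
By Eq.~\ref{range}, what remains is at least
$\frac12m_h^2s^2v^2(d^2+\frac{25}{32}d\eta+\frac38\eta^2)$, which is positive definite.
Both new singlets are therefore heavier than $h$.

\bigskip
\noindent\underline{2. The triplets and the fiveplet}
\bigskip

We need the remaining masses as functions of $h$, so we expand around the line in Eq.~\ref{line}.
Let $e'$ be a unit vector orthogonal to $e$, and let $E=ee'^T+e'e^T$, so that $\|E\|^2=8/3$.
Let $Z$ be symmetric and traceless with $Ze=0$. We write
\begin{equation}
A=pe+\xi_1e',\qquad B=e+\xi_2e',\qquad Y=w\Pi+\xi_3E+Z .
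\end{equation}
The matrix $Z$ is the custodial fiveplet $H_5$, with canonical norm $H_5^2=\frac3{16}s^2v^2\tr Z^2$.
In the canonical basis $(v_\ell\xi_1,v_h\xi_2,v_\chi\xi_3)$, the Goldstone triplet $G$ and
the two physical triplets $P$ and $R$ point along
\begin{equation}
G:\ \left(c,\ \sqrt{\tfrac58}\,s,\ \sqrt{\tfrac38}\,s\right),\qquad
P:\ \left(0,\ -\sqrt{\tfrac38},\ \sqrt{\tfrac58}\right),\qquad
R:\ \left(s,\ -\sqrt{\tfrac58}\,c,\ -\sqrt{\tfrac38}\,c\right).
\label{GPR}
\end{equation}
Define $\hat P=\sqrt{3/5}\,P/(sv)$ and $\hat R=R/(scv)$. In unitary gauge we then have
$\xi_1=s^2\hat R$, $\xi_2=-\hat P-c^2\hat R$ and $\xi_3=\frac53\hat P-c^2\hat R$.
Since $\Pi E+E\Pi=E/2$ and $\Pi Z+Z\Pi=-Z/2$, the first order variations are
\begin{equation}
\delta\Omega=\frac{(9w+30)\xi_3+25\xi_2}{64}\,E+\frac{30-9w}{64}\,Z,\qquad
\delta\Xi=\left(\xi_1-\frac{\xi_3}2-\frac{5-w}{8}\,\xi_2\right)e' .
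\end{equation}
To second order, $N_1=(\xi_1-p\xi_2)^2$ and $N_2=\frac12(\xi_3-w\xi_2)^2+\frac34\tr Z^2$.
Keeping the leading terms in the fluctuations, we obtain
\begin{align}
\Omega-\{AA^T\}&=\left[\tfrac58p\hat P-\left(1+\epsilon-\tfrac58c^2\epsilon\right)\hat R\right]E
+\tfrac3{64}(7-8\epsilon)Z,\nonumber\\
\Omega-\{BB^T\}&=(p^2-1)\Pi+\left[\tfrac18(13+5\epsilon)\hat P-\tfrac38c^2\epsilon\hat R\right]E
+\tfrac3{64}(7-8\epsilon)Z,\nonumber\\
\Xi&=\left[-\tfrac13p\hat P+\left(1-\tfrac13c^2\epsilon\right)\hat R\right]e',\nonumber\\
N_1&=\left[p\hat P+(1+c^2\epsilon)\hat R\right]^2,\qquad
N_2=\tfrac{32}{9}\left(p\hat P+c^2\epsilon\hat R\right)^2+\tfrac34\tr Z^2 .
\label{blocks}
\end{align}
The two squares in the first line of Eq.~\ref{V} have the background value $p^2-1$,
so the second order variations of their arguments contribute too.
That of $\Omega-\{BB^T\}$ has the component
$\frac3{16}\xi_3^2+\frac{13}{64}\xi_2^2-\frac3{32}\tr Z^2$ along $\Pi$.
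That of the other argument is $\xi_1^2+39s^2\xi_2^2/(64c^2)$. Together they add to $V$ the term
\begin{equation}
\frac{m_h^2}{8}(p^2-1)\left[\tfrac85P^2+2\sqrt{\tfrac35}\,c\,PR+2R^2-H_5^2\right].
\label{second}
\end{equation}

At $\epsilon=0$ the coefficient of $\hat P\hat R$ in $V$ is proportional to
$\mu_1^2(-\frac{10}3+\frac{10}3)+\mu_2^2(-\frac23+\frac23)=0$.
So $P$ and $R$ are mass eigenstates.
We write the diagonal squared masses on the line as $m_i^2+g_i\epsilon+{\cal O}(\epsilon^2)$,
so that $g_i/v$ is the trilinear coupling of $h$ to the multiplet $i$.
Equations \ref{blocks} and \ref{second} give
\begin{align}
m_P^2&=\tfrac{13}8\mu_1^2+\tfrac4{15}\mu_2^2+\tfrac{32}{15}\mu_3^2+\tfrac{169}{160}m_h^2, &
g_P&=2m_P^2-\tfrac12m_h^2,\nonumber\\
m_R^2&=\frac{13\mu_1^2+4\mu_2^2}{3c^2}, &
g_R&=\frac{16\mu_1^2}{3c^2}+m_h^2,\nonumber\\
m_5^2&=\tfrac{49}{64}\mu_1^2+4\mu_3^2+\tfrac{49}{256}m_h^2, &
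g_5&=-\tfrac74\mu_1^2-\tfrac{15}{16}m_h^2 .
\label{spectrum}
\end{align}
Note that $g_5$ is negative. This is what will allow the charged scalar loops to cancel in $h\to\gamma\gamma$.

\section{Constraints on the 4G2HDM-T}

As usual, $\kappa_i$ denotes a coupling of $h$ divided by its SM value.

\subsection{Higgs production and tree-level decays}

On the line in Eq.~\ref{line}, the ordinary fermion masses scale as $1+h/v$ and the 4th generation
masses are constant. Equation \ref{mW} becomes
\begin{equation}
m_W^2(h)=m_W^2\left[1+2\,\frac hv+\left(1+\tfrac53s^2\right)\frac{h^2}{v^2}\right].
\label{mWh}
\end{equation}
Together with Eq.~\ref{trunc}, this gives, for every $\theta$,
\begin{equation}
\kappa_W=\kappa_Z=\kappa_f=\kappa_{hhh}=\kappa_{hhhh}=1,\qquad
\kappa_{t'}=\kappa_{b'}=\kappa_{\tau'}=\kappa_{\nu'}=0 .
\label{kappas}
\end{equation}
The only vertex among SM particles that differs from the SM is $hhVV$.

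We must also check the diagrams in which a new scalar is exchanged. Two facts follow from Eq.~\ref{GPR}.
First, $P$ has no $\Phi_\ell$ component, so it does not couple to the ordinary fermions.
Second, a broken generator takes $h$ into the triplet direction
$(v_\ell\,dp/dh,\,0,\,v_\chi\,dw/dh)=(c,0,\sqrt{8/3}\,s)$, which is orthogonal to $R$.
So $P$ is the only new scalar that has a vertex with $h$ and one gauge boson.
We neglect the Yukawa couplings of the light quarks in production,
and those of the final fermions in $h\to4f$. At leading order we then find:

\begin{itemize}
\item The amplitudes $gg\to nh$, with any number of extra jets, and $h\to gg$ are those of the SM.
Each diagram is a quark loop with tree diagrams attached, whose external electroweak
legs are all $h$. By Eq.~\ref{trunc}, and since there is no $h^kZ$ vertex, such a tree contains
only $h$ lines. It cannot attach to a $t'$ or $b'$ loop.
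No heavy quark approximation is involved.

\item The processes $t\bar th$ and $b\bar bh$ (at leading order in QCD), vector boson fusion,
$q\bar q\to Vh$, $h\to f\bar f$ and $h\to VV^*\to4f$ involve only the vertices in Eq.~\ref{kappas}.

\item In $thq$ and $thW$ production, an exchanged charged scalar would have to couple both to $tb$
and to $Wh$. Neither $P^\pm$ nor $R^\pm$ does, so these amplitudes are also unchanged.

\item The same argument applies to the top loops in $gg\to Zh$.
The $t'$ and $b'$ loops enter only through triangles attached to $Z$ or $P^0$.
These are odd in the weak isospin of the quark, so they cancel when $m_{t'}=m_{b'}$.
This is the only one of these processes that places a condition on the new quark masses.
\end{itemize}

\subsection{Constraints from $h\to\gamma\gamma$ and $h\to Z\gamma$}

The $W$ and fermion loops are those of the SM. Custodial symmetry forbids $hH_5P$ and $hH_5R$ vertices.
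Among the new charged scalars, only $P^\pm$ couples to $W^\mp h$ and only $H_5^\pm$ couples to $W^\mp Z$,
so there are no loops containing both a $W$ and a scalar.
Finally, $P$ and $R$ have the same parity under $SU(2)_L\leftrightarrow SU(2)_R$.
The $Z$ therefore does not connect them, and its diagonal coupling to any of the scalars,
of charge $Q$, is proportional to $Q(\frac12-s_W^2)$.

The new terms in the two amplitudes are thus the standard scalar loops \cite{loops}:
\begin{equation}
\delta{\cal A}_{\gamma\gamma}=\tfrac16\,\Sigma(0),\qquad
\delta{\cal A}_{Z\gamma}=\tfrac16\cot2\theta_W\,\Sigma(m_Z),\qquad
\Sigma(M)=g_Pf_M(m_P)+g_Rf_M(m_R)+5g_5f_M(m_5).
\end{equation}
The factor $5=1^2+2^2$ counts $H_5^\pm$ and $H_5^{\pm\pm}$, and
\begin{equation}
f_M(m)=24\int_0^1\!dx\int_0^{1-x}\!dy\;\frac{xy}{m^2-xy\,m_h^2-y(1-x-y)M^2}\,.
\label{f}
\end{equation}
In this normalization the SM amplitudes are ${\cal A}_{\gamma\gamma}\simeq-6.5$ and
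${\cal A}_{Z\gamma}\simeq-12$.

We now show that for any $\theta,\mu_1,\mu_2,\mu_4$ allowed by Eq.~\ref{range}, there is a value of
$\mu_3$ for which
\begin{equation}
\Sigma(0)=0 .
\label{gamgam}
\end{equation}
Since $0\le xy\le\frac14$, we have
\begin{equation}
\frac1{m^2}\le f_0(m)\le\frac1{m^2-m_h^2/4}\,.
\end{equation}
Equation \ref{spectrum} then gives $0<g_Pf_0(m_P)\le2$.
It also gives $g_R\le\frac{16}{13}m_R^2+m_h^2$ and $m_R^2\ge\frac43m_h^2$,
so that $0<g_Rf_0(m_R)\le\frac{412}{169}$.
The two positive terms of $\Sigma(0)$ thus add up to less than $4.44$.

At $4\mu_3^2=\frac{207}{256}m_h^2$ we have $m_5^2=\frac{49}{64}\mu_1^2+m_h^2$, and
\begin{equation}
5|g_5|f_0(m_5)\ \ge\ 5\,\frac{\frac74\mu_1^2+\frac{15}{16}m_h^2}{\frac{49}{64}\mu_1^2+m_h^2}
\ \ge\ \frac{75}{16}>4.44 .
\end{equation}
So $\Sigma(0)<0$ at this point. As $\mu_3\to\infty$, on the other hand,
$\Sigma(0)\to2+g_Rf_0(m_R)>0$. By continuity Eq.~\ref{gamgam} has a solution in between,
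and from now on we fix $\mu_3$ to it. The width $\Gamma(h\to\gamma\gamma)$ is then exactly the SM one.
At this solution $m_P$, $m_R$ and $m_5$ all exceed $m_h$, so $h$ is the lightest scalar and has no
new two-body decays.

For $Z\gamma$, the denominator in Eq.~\ref{f} is at least $m^2-m_h^2/4$, and it differs from its
$M=0$ value by at most $m_Z^2/4$. Hence $0\le f_{m_Z}-f_0\le f_0\,m_Z^2/(4m^2-m_h^2)$.
With Eq.~\ref{gamgam} this gives
\begin{equation}
|\Sigma(m_Z)|\le\left[g_Pf_0(m_P)+g_Rf_0(m_R)\right]\frac{m_Z^2}{4m_{min}^2-m_h^2}<0.8 ,
\label{Zgam}
\end{equation}
where $m_{min}$ is the mass of the lightest charged scalar.
The $Z\gamma$ amplitude therefore differs from the SM one by less than 1\%,
and the difference falls as $1/m_{min}^2$.

To summarize, for every $\tan\beta$ there is a three-parameter family of potentials for which,
at leading order:
\begin{itemize}
\item The production processes listed in section IIIA, including $gg\to hh$, have their SM amplitudes.
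\item The decays to $f\bar f$, $WW^*$, $ZZ^*$, $gg$ and $\gamma\gamma$ have their SM widths, and
$Z\gamma$ obeys Eq.~\ref{Zgam}.
\item The doublet of the 4th family carries the share $v_h^2/v^2=\frac58\sin^2\theta$ of EWSB.
It has the largest of the three VEVs when $\tan\beta>1$, and more than half of $v^2$ when $\tan^2\beta>5/2$.
\end{itemize}
The same holds for any number of extra families coupled to $\Phi_h$.

\subsection{The optimal bound on the VEV of the heavy doublet}

We now ask whether another model could do better. Consider any renormalizable theory with the SM gauge
group, four chiral families and any number of color-singlet scalars of isospin at most $T\ge\frac12$.
The Yukawa matrices and the potential are arbitrary, and CP may be violated.
We assume only that electric charge is unbroken and that $\rho=1$ at tree level.

Collect the canonically normalized real neutral fields in a vector $\varphi$.
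Let $u$ be its VEV, and let $n$ be the unit vector along $h$.
For a neutral configuration, $m_W^2=g^2|T^1\varphi|^2=g^2|T^2\varphi|^2$ and
$c_W^2m_Z^2=g^2|T^3\varphi|^2$. Therefore
\begin{equation}
\tfrac13\left[2m_W^2(\varphi)+c_W^2m_Z^2(\varphi)\right]=\frac{g^2}4\,\varphi\cdot C\varphi,
\qquad C=\tfrac43\,T^aT^a .
\end{equation}
The matrix $C$ equals 1 on doublets, and $0\le C\le r\equiv\frac43T(T+1)$.
We define the averages $\kappa_V=(2\kappa_W+\kappa_Z)/3$ and
$\kappa_{2V}=(2\kappa_{hhWW}+\kappa_{hhZZ})/3$. Setting $\varphi=u+hn$ gives
\begin{equation}
u\cdot Cu=v^2,\qquad n\cdot Cu=\kappa_Vv,\qquad n\cdot Cn=\kappa_{2V}\le r .
\end{equation}

For a general texture no single doublet belongs to the 4th family. We define its effective VEV $v_4$ by
\begin{equation}
\omega=\tfrac12\nabla_\varphi\ln(m_{t'}m_{b'})\big|_{\varphi=u},\qquad v_4=\frac1{|\omega|}\,.
\end{equation}
If $t'$ and $b'$ take their masses from one doublet $\Phi_h$, then $v_4=v_h$.
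In general, the quark mass matrices are linear in the doublets and independent of the other scalars.
It follows that $C\omega=\omega$ and, by Euler's theorem, that $\omega\cdot u=1$. Also
\begin{equation}
v\,\omega\cdot n=\kappa_4\equiv\tfrac12(\kappa_{t'}+\kappa_{b'}),
\end{equation}
where $\kappa_{t'}$ and $\kappa_{b'}$ are the scalar couplings. In the heavy quark limit the CP-even gluon
coupling is $\kappa_g=\kappa_t+2\kappa_4$. The SM values of $\kappa_g$ and $\kappa_t$ thus require
$\kappa_4=0$. This condition includes the wrong-sign cancellation of \cite{DKS}.

The form $x\cdot Cy$ is positive semidefinite, so the Gram matrix of $u/v$, $n$ and $v_4\omega$
has a non-negative determinant. With $x_4=v_4/v$ and $\Delta=\kappa_{2V}-\kappa_V^2$, this reads
\begin{equation}
\det\begin{pmatrix}1&\kappa_V&x_4\\ \kappa_V&\kappa_{2V}&\kappa_4x_4\\ x_4&\kappa_4x_4&1\end{pmatrix}
=\Delta-x_4^2\left[\Delta+(\kappa_V-\kappa_4)^2\right]\ge0 .
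\end{equation}
For $\kappa_V=1$ and $\kappa_4=0$ we obtain
\begin{equation}
\frac{v_4^2}{v^2}\ \le\ 1-\frac1{\kappa_{2V}}\ \le\ 1-\frac{3}{4T(T+1)}\,.
\label{bound}
\end{equation}
The right-hand side is $0,\frac58,\frac45,\frac78$ for $T=\frac12,1,\frac32,2$.
In particular, no model with only doublets and singlets has a point with SM couplings.
This covers all three 4G2HDMs of \cite{BNS}. Triplets are the smallest multiplets that allow such a point.

For the Yukawa sector of section II the bound can be refined at fixed $v_\ell$.
The conditions $\kappa_f=1$ and $\kappa_4=0$ fix the components of $n$ along the VEVs of
$\Phi_\ell$ and $\Phi_h$ to be $v_\ell/v$ and $0$.
Let $n'$ and $u'$ denote the remaining components. Then $\kappa_V=1$ gives
\begin{equation}
\left(v-\frac{v_\ell^2}{v}\right)^2=(n'\cdot Cu')^2\le(n'\cdot Cn')(u'\cdot Cu')
\le r\left(1-\frac{v_\ell^2}{v^2}\right)(v^2-v_\ell^2-v_h^2),
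\end{equation}
which is
\begin{equation}
v_h^2\le\left(1-\frac1r\right)(v^2-v_\ell^2).
\label{bound2}
\end{equation}
For $r=8/3$, the vacuum in Eq.~\ref{vevs} saturates Eq.~\ref{bound2} at every $\theta$,
and it approaches the last bound in Eq.~\ref{bound} as $\theta\to\pi/2$.

Both bounds are sharp for every higher $T$ as well. Let $X$ be the symmetric traceless $SO(4)$ tensor
of rank $2T$. It has isospin $T$ and contains exactly one custodial singlet.
With $J_{kl}$ the $SO(4)$ generators, define
\begin{equation}
N(b,X)=\sum_i\Big|\sum_{jkl}\varepsilon_{ijkl}\,b_jJ_{kl}X\Big|^2 .
\end{equation}
For $b\ne0$, this quartic invariant vanishes exactly when $X$ is invariant under the rotations that fix $b$.
Write $(\phi_1,\phi_2,\phi_3)=(a,b,X)$ and take, with $\lambda>0$,
\begin{equation}
V=\tfrac12\sum_{ij}{\cal M}^2_{ij}\sigma_i\sigma_j+\lambda\left[N(b,a)+N(b,X)\right],\qquad
\sigma_i=\frac{|\phi_i|^2-u_i^2}{2u_i},\qquad
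(u_1,u_2,u_3)=v\left(c,\ s\sqrt{1-\tfrac1r},\ \frac sr\right).
\end{equation}
For positive definite ${\cal M}^2$, the aligned configuration with norms $u_i$ is a global minimum,
and ${\cal M}^2$ is the singlet mass matrix there.
Choose it to have the eigenvector $n=(c,0,s)$ with eigenvalue $m_h^2$.
Then $u\cdot Cu=v^2$, $\kappa_W=\kappa_Z=\kappa_f=1$ and $\kappa_4=0$, and Eq.~\ref{bound2} is an equality.
Letting $\theta\to\pi/2$ shows that $1-3/[4T(T+1)]$ is the least upper bound on $v_4^2/v^2$.
For $T>1$ we claim only these couplings, and not the results of sections IIIA and IIIB on
$hh$ and $\gamma\gamma$.

\subsection{Constraints from the oblique parameters and from $b$-quark physics}

With custodial triplets the oblique parameter $T$ is not predicted. Hypercharge loops require a
counterterm that breaks $SU(2)_R$, and its finite part is fitted to the data \cite{GVW,HKL}.
The parameter $S$ is finite, and a degenerate family alone contributes $2/3\pi\simeq0.21$ to it.

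A positive $S$ can be cancelled without changing any result above, because $b$ is constant
on the line in Eq.~\ref{line}. Fields whose masses depend only on $\Phi_h$ do not couple to $h$.
We use this to implement the mechanism of Georgi and of Dugan and Randall \cite{DR}.
Add a second $(3,3)$ multiplet $X'$ without a VEV, with the non-negative potential
\begin{equation}
V'=\tfrac12M^2\tr X'^2+2M'^2\left(\tfrac34B^2\tr X'^2-|X'B|^2\right).
\end{equation}
Its singlet, triplet and fiveplet have $M_1^2=M^2$, $M_3^2=M^2+M'^2$ and $M_5^2=M^2+3M'^2$.
For masses well above $m_Z$, its contribution is given by Eq.~(16) of \cite{HKL} at zero triplet VEV
and zero mixing:
\begin{equation}
12\pi\,\Delta S=\tfrac83L(M_1,M_3)+\tfrac{10}3L(M_3,M_5)-\ln M_3^2-5\ln M_5^2,\qquad
L(m,m')=6\int_0^1\!dx\,x(1-x)\ln\left[xm^2+(1-x)m'^2\right].
\end{equation}
Since $L(m,m')\le\ln\max(m^2,m'^2)$, we have $\Delta S\le-\frac5{36\pi}\ln(M_5^2/M_3^2)<0$.
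Also $\Delta S$ goes continuously to zero with $M'$.
A finite number of such multiplets therefore cancels any positive $S$.

The only new charged scalar that couples to the ordinary quarks is $R^\pm$. By Eq.~\ref{GPR} it acts as the
charged Higgs of a type I two Higgs doublet model, with $\cot\beta$ replaced by $\tan\theta$.
The known expressions for $R_b$, $B_q-\bar B_q$ mixing and $\bar B\to X_s\gamma$ thus apply directly
\cite{HKL}. These effects do not cancel.

In Table~\ref{tab} we give a point with $\tan\beta=1$, the value favored for the 4G2HDM-I in \cite{BNS}.
At this point Eq.~\ref{Zgam} limits the change in the $Z\gamma$ amplitude to about $0.1\%$.
Equations (30) and (35) of \cite{HKL} give $\delta R_b\simeq-2\times10^{-4}$, well within the experimental
error, and an increase of about 14\% in $\Delta M_{d,s}$.
The latter is sizable. It would have to be reduced by a smaller $\theta$, or offset by $t'$ loops with
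non-zero CKM mixing, as considered in \cite{BNS}. We have not performed a flavor fit.

\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
\hline\hline
$v_\ell=v_h$ & $v_\chi$ & $m_h$ & $m_5$ & $m_P$ & $m_R$ & new singlets\\
\hline
153 & 118 & 125 & 198 & 345 & 1041 & 235, 1150\\
\hline\hline
\end{tabular}
\caption{VEVs and masses in GeV, from Eqs.~\ref{vevs}, \ref{singlets} and \ref{spectrum},
for $\tan\beta=1$ ($c^2=5/13$), $\mu_1=0$, $\mu_2^2=20m_h^2$ and $\mu_4^2=m_h^2/4$.
Equation \ref{gamgam} gives $\mu_3^2\simeq0.577m_h^2$.}
\label{tab}
\end{center}
\end{table}

The scalar sector at this point is strongly coupled, as expected near a compositeness scale.
In the $SO(4)$ singlet channel $(aa,bb,XX)$, the quartic terms of Eq.~\ref{V} give the high energy
$s$-wave amplitude
\begin{equation}
a_0\simeq-\frac{m_h^2}{16\pi v^2}\begin{pmatrix}7.8&88&0\\88&24.5&128\\0&128&4.9\end{pmatrix},
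\end{equation}
whose largest eigenvalue has modulus $0.88$. The large entries come mostly from $\mu_2^2$,
which was chosen to make $R^\pm$ heavy. Our results for $h$ hold equally for $\mu_2$ as low as $m_h$.

\section{Phenomenology of the new scalars and quarks}

A hidden 4th family must leave traces outside the observables of sections IIIA and IIIB.
The first three below hold in any theory of section IIIC with $\kappa_V=1$ and $\kappa_4=0$.
The second and third are completeness relations of the kind found by Gunion, Haber and Wudka \cite{GHW}.

\begin{enumerate}
\item The $hhVV$ coupling is enhanced. Equation \ref{bound} gives $\kappa_{2V}\ge(1-v_4^2/v^2)^{-1}$.
In the 4G2HDM-T, Eq.~\ref{mWh} gives $\kappa_{2V}=1+\frac83v_h^2/v^2$, which is about 2 at $\tan\beta=1$.
Exchange of $P$ contributes to $VV\to hh$ at the same order. Limits on $\kappa_{2V}$ that assume
no new particles must therefore be rederived before they are applied.

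\item The higher multiplets have a large VEV. The vectors $n$ and $v_4\omega$ are orthonormal, so
$|Cu|^2\ge v^2+v_4^2$, or $u\cdot C(C-1)u\ge v_4^2$. For isospin at most 1 this is
\begin{equation}
v_\chi^2\ge\tfrac35\,v_4^2 ,
\end{equation}
where $v_\chi^2$ is the triplet contribution to $v^2$. The 4G2HDM-T has the smallest $v_\chi$ allowed.
Its $H_5^{\pm\pm}W^\mp W^\mp$ coupling is that of the Georgi-Machacek model with
$\sin\theta_H=v_\chi/v$, which is $0.48$ at $\tan\beta=1$.

\item Some other neutral scalar couples both to the new quarks and to the weak bosons.
Summing over the neutral mass eigenstates other than $h$,
\begin{equation}
\sum_{i\ne h}\kappa_V^i\kappa_4^i=\omega\cdot Cu=1 .
\end{equation}
In the 4G2HDM-T the sum comes from the field $H_1$, which has $\kappa_V=v_h/v$ and $\kappa_4=v/v_h$.
This leads to resonant $gg\to WW,ZZ$ production.

\item The new quarks cannot be very heavy if their couplings are to be perturbative.
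In the 4G2HDM-T the unitarity limit of about 550 GeV \cite{CFH} is multiplied by $v_h/v$.
This gives about 340 GeV at $\tan\beta=1$, and less than 435 GeV for any $\tan\beta$.
\end{enumerate}

If the new particles have only their conventional decays, these signals conflict with LHC searches for
heavy quarks and for diboson resonances, such as those in \cite{ATLAS}. Those limits depend on branching
ratios, which the Higgs observables do not fix. To see this, add a doublet $D$ with a positive squared mass
and no VEV. In the $\mu_1$ and $\mu_4$ terms of Eq.~\ref{V}, with $\mu_1>0$, replace
\begin{equation}
\Omega-\{AA^T\}\to\Omega-\{AA^T\}+\lambda\{DD^T\}/v^2,\qquad B^2-1\to B^2-1+\lambda'D^2/v^2 .
\end{equation}
The potential remains non-negative, and Eqs.~\ref{trunc} and \ref{spectrum} are unchanged.
The original brackets vanish on the line in Eq.~\ref{line}, so there is no $hDD$ vertex.
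The fields $H_5$, $P$, $R$, $H_1$ and $H_2$, however, acquire couplings to $DD$ of adjustable strength.
Yukawa couplings of $D$ would likewise open the decays $t',b'\to qD$.
Whether such decays can hide all the new states at once requires a collider analysis that we have not attempted.

\section{Summary}

We have extended the 4G2HDM-I of \cite{BNS} by custodial triplets and given, for every $\tan\beta$, a
renormalizable potential that contains the SM Higgs potential exactly. At a global minimum of this potential
the 125 GeV scalar does not couple to the 4th family, and it has the SM couplings to the ordinary fermions,
to $W$ and $Z$ pairs and to itself. Its standard production rates, its $\gamma\gamma$ width and all
the amplitudes $gg\to nh$ equal their SM values at leading order. Its $Z\gamma$ amplitude agrees to better than 1\%.
The earlier constructions reproduced the single Higgs rates within the errors of the time or in a limit of infinite
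Yukawa coupling, and the wrong-sign one fails for $gg\to hh$.

The doublet of the 4th family can carry any share of $v^2$ below $5/8$. We proved that no model with scalars
of isospin at most 1 can exceed this, whatever its Yukawa texture, and that the sharp limit for isospin $T$
is $1-3/[4T(T+1)]$.

These Higgs rates alone thus neither count the chiral families nor show that one doublet dominates EWSB.
The case against a 4th family in these models has to be made with $VV\to hh$, with flavor data and with
direct searches for the new quarks and scalars.

\end{document}
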